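\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\g}{\mathfrak g}
\newcommand{\uno}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\foot}{\mathsf p}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Sets with almost constant normal in Carnot groups]{Sets with almost constant normal in Carnot groups: parametrizations and wedges}
\author{Claude}
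\date{Autonomous unpublished manuscript}

\begin{abstract}
Bellettini and Le Donne showed that a constant-normal set in a Carnot group has a contractible, regularly open representative with a cone property. We weaken the hypothesis and strengthen the topological conclusion. First, we show that if the normal merely has small BMO norm, then the set is the image of a half-space under a locally bi-H\"older homeomorphism of the group, and it is an NTA domain with Ahlfors regular boundary. Any exponent below $1/s$ can be reached, where $s$ is the step. Second, we prove the Reifenberg-type theorem behind this result, in which the models are arbitrary sets that are monotone in a cone of directions of given aperture. Third, we decide the conjecture of Bellettini and Le Donne on the wedge of the semigroup generated by a horizontal half-space: it holds in step at most $4$ and fails in every higher step.
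\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Constant-normal sets are the infinitesimal models for sets of finite perimeter in Carnot groups. They are half-spaces in step $2$ \cite{FSSC} and Euclidean Lipschitz domains in the Engel group \cite{BL13}. For arbitrary groups, Bellettini and Le Donne \cite[Theorem 1.1]{BL} found a regularly open and contractible representative with a cone property. They also gave examples with locally infinite Euclidean perimeter and with non-unique blowups. After the partial results in \cite{AKL,BL,DLMV}, Verzellesi \cite{Ver} has proved that finite-perimeter sets blow up to half-spaces at \emph{almost every} point. Here we study the structure at \emph{every} point and scale, and its stability under perturbations of the normal.

We call a measurable set \emph{nontrivial} if neither it nor its complement is negligible. In short, our main result is the following.

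\begin{theorem}\label{thm:main}
For every Carnot group $\G$ there is $\eps>0$ with the following property. Let $E\subset\G$ be a nontrivial set of locally finite perimeter whose normal has BMO norm at most $\eps$. Then $E$ has a representative that is the image of an open half-space under a locally bi-H\"older homeomorphism of $\G$, has a twisted cone property, and is an NTA domain with Ahlfors regular boundary.
\end{theorem}

Constant-normal sets are those whose normal has BMO norm zero. No topological or density assumption is made on $E$.

In Euclidean space, results of this kind originate in the work of Semmes \cite{Sem} on chord-arc surfaces with small constant; see also \cite{KT,BE}. There a normal of small oscillation forces the boundary to be close to hyperplanes, and Reifenberg's theorem \cite{Rei} applies. From step $3$ on this fails even when the normal is constant. We therefore need a Reifenberg theorem with an infinite-dimensional family of rough models. Euclidean versions with certain polyhedral or minimal cones as models are in \cite{DDT,LZ}.

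\subsection*{Precise statements}
Let $\G$ have Lie algebra $\g=V_1\oplus\dots\oplus V_s$, dimension $n\ge2$, and homogeneous dimension $Q$. Fix a scalar product making the layers orthogonal. It defines a left-invariant Riemannian distance $d_1$ and a Carnot distance $d$, whose open balls are $B(x,r)$. Open balls in $V_1$ are denoted by $D(v,a)$.

Let $\eta\in(0,1)$. A set $M\subset\G$ is \emph{$\eta$-monotone in the direction} of a unit vector $v\in V_1$ if
\[
M\exp(tX)\subset M\qquad\text{for all }t\ge0\text{ and }X\in D(v,\eta).
\]

\begin{definition}\label{def:almost}
A set $E\subset\G$, different from $\emptyset$ and $\G$, is \emph{$(\eta,\eps)$-almost monotone} if for all $p\in\partial E$ and $r>0$ there is a set $M$, $\eta$-monotone in some direction, such that
\[
d(x,M)\le\eps r\quad\forall x\in B(p,r)\cap E,\qquad
d(x,\G\setminus M)\le\eps r\quad\forall x\in B(p,r)\setminus E .
\]
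\end{definition}

Both $M$ and its direction may depend on the ball. The condition is invariant under left translations, dilations, and passage to the complement.

An open set $\Omega$ is an \emph{NTA domain} if, for some $c,C>0$ and with $\varrho:=d(\cdot,\partial\Omega)$, two conditions hold (compare \cite{MM}). First, each $B(p,r)$ with $p\in\partial\Omega$ contains a ball of radius $cr$ in $\Omega$ and one in its complement. Second, any $x,y\in\Omega$ are joined by a chain of at most $C\log\big(2+d(x,y)/\min\{\varrho(x),\varrho(y)\}\big)$ consecutively intersecting balls $B(z,\varrho(z)/2)$, $z\in\Omega$.

\begin{theorem}\label{thm:reif}
For all $\eta,\alpha\in(0,1)$ there are $\eps,c,C>0$, depending only on $\G,\eta,\alpha$, such that the following holds. If $E$ is $(\eta,\eps)$-almost monotone, there is a homeomorphism $\Phi:\R^{n-1}\times\R\to\G$ that maps $\{t>0\}$ onto $\Int E$ and $\{t=0\}$ onto $\partial E$. Moreover:
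\begin{enumerate}
\item On bounded sets, $\Phi$ and $\Phi^{-1}$ are $\alpha/s$-H\"older with respect to $d_1$.
\item For every $R$ there is $C_R$ such that, for $|z|,|z'|\le R$,
\[
C_R^{-1}|z-z'|^{1/\alpha}\le d(\Phi(z,0),\Phi(z',0))\le C_R|z-z'|^{\alpha/s}.
\]
\item (Twisted cone property.) For all $(z,t)$,
\[
c|t|\le d(\Phi(z,t),\partial E)\le d(\Phi(z,t),\Phi(z,0))\le C|t|.
\]
\item Both $\Int E$ and $\G\setminus\Cl E$ are NTA domains. For $p\in\partial E$ and $r>0$, the set $\partial E\cap B(p,r)$ lies in an open topological $(n-1)$-ball contained in $\partial E\cap B(p,Cr)$.
\end{enumerate}
\end{theorem}

As $\alpha\to1$, the exponents in (2) tend to those of the linear parametrization of a vertical hyperplane. Constant-normal sets satisfy the hypothesis for every $\eps$, hence the conclusion for every $\alpha$. So do sets with an open cone property. In particular their interior is homeomorphic to a ball, as predicted after Proposition 2.14 in \cite{BL}; see Corollary~\ref{cor:cone}.

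If $E$ has locally finite perimeter, we write $X\uno_E=\langle X,\nu\rangle\mu$ for $X\in V_1$, where $\mu$ is the perimeter measure and $\nu$ is the unit normal. The \emph{BMO norm} of $\nu$ is the supremum of $\mu(B)^{-1}\int_B|\nu-\nu_B|\,d\mu$ over the balls $B$ centered on $\spt\mu$, where $\nu_B$ is the average of $\nu$. The \emph{Carnot--Lebesgue representative} of $E$ is the set of its points of density one with respect to $d$ and the Haar measure $\vol$. Much less than a small BMO norm is needed: in each ball the normal should mostly lie in a cap, which may be as close to a hemisphere as we like.

\begin{theorem}\label{thm:per}
For all $\eta,\eps\in(0,1)$ there is $\eps'>0$ such that the following holds. Let $E$ be a nontrivial set of locally finite perimeter. Suppose that for every ball $B$ centered on $\spt\mu$ there is a unit vector $v\in V_1$ with
\begin{equation}\label{eq:cap}
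\mu\big(B\cap\{\langle\nu,v\rangle<\eta\}\big)\le\eps'\mu(B).
\end{equation}
Then the Carnot--Lebesgue representative $\Omega$ of $E$ is open and $(\eta,\eps)$-almost monotone, $\partial\Omega=\spt\mu$, and $cr^{Q-1}\le\mu(B(p,r))\le Cr^{Q-1}$ for all $p\in\partial\Omega$ and $r>0$. Here $c,C>0$ depend only on $\G$ and $\eta$.
\end{theorem}

The value $\eta=0$ must be excluded, as the slab between two parallel vertical hyperplanes shows. The cones cannot be straight, because of slowly turning logarithmic spirals in $\R^2$. The map $\Phi$ cannot in general be locally bi-Lipschitz, by \cite[Theorem 6.2]{BL}. We do not claim that the threshold $1/s$ in (1) is optimal.

A natural way to parametrize a constant-normal set is to write it as a graph along a left-invariant vector field. Let $S_W$ be the semigroup generated by $\exp W$, where $W\subset V_1$ is a closed half-space, and consider its \emph{wedge}
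\[
\mathfrak w:=\{Z\in\g:\exp(tZ)\in\Cl S_W\text{ for all }t>0\}.
\]
Conjecture 4.12 in \cite{BL} asserts that $\exp(\mathfrak w)$ always meets $\Int S_W$, which would provide such a field. It was checked there for the free groups of rank $2$ and step $3$ or $4$.

\begin{theorem}\label{thm:wedge}
If $\G$ has step at most $4$, then $\exp Z\in\Int S_W$ for every $W$ and every $Z$ in the relative interior of $\mathfrak w$. If $\G$ is free of rank at least $2$ and step at least $5$, then $\exp(\mathfrak w)\cap\Int S_W=\emptyset$ for every $W$.
\end{theorem}

Accordingly, the proof of Theorem~\ref{thm:reif} uses a vector field that is not left-invariant. We modify it only at a very sparse sequence of distances $\Lambda^k$ from the boundary. Each modification distorts the flow by a factor independent of $\Lambda$, and for large $\Lambda$ this loss is absorbed by the change of scale. Section~\ref{sec:semi} prepares the building blocks of the field and Section~\ref{sec:flow} proves Theorem~\ref{thm:reif}. Sections~\ref{sec:per} and \ref{sec:wedge} contain the remaining proofs.

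\section{Semigroups, drifts, and twists}\label{sec:semi}

A horizontal line may run inside the boundary of a monotone set. In this section we give two ways of pushing it into the interior. One adds a constant non-horizontal \emph{drift}, the other a periodic horizontal \emph{twist}. We then show that almost monotone sets have an approximate cone property.

\subsection{Notation}
We write $B_r:=B(1_\G,r)$, denote the dilations of $\G$ and $\g$ by $\delta_r$, and let $\pi:\G\to V_1$ be the projection homomorphism. Put $d_r(x,y):=d_1(\delta_{1/r}x,\delta_{1/r}y)$. By the definition and the ball-box theorem,
\begin{equation}\label{eq:metrics}
\Big(\frac rR\Big)^{s}d_r\le d_R\le\frac rR\,d_r\quad(r\le R),\qquad
d_r\le\frac dr\le C\max\{d_r,d_r^{1/s}\}.
\end{equation}
Tangent vectors are identified with elements of $\g$ by left translation. The \emph{increment} of a curve $\gamma:[a,b]\to\G$ is $\gamma(a)^{-1}\gamma(b)$.

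Suppose that a possibly time-dependent field $\Xi:\G\to\g$ is bounded by $H$ and is $H$-Lipschitz for $d_1$. Its covariant derivative is then bounded by $CH$. Hence, if $\dot\gamma=\Xi(\gamma)$ and $|\dot\zeta-\Xi(\zeta)|\le a$, Gronwall's lemma gives
\begin{equation}\label{eq:gronwall}
d_1(\gamma(t),\zeta(t))\le e^{CH|t|}\big(d_1(\gamma(0),\zeta(0))+a|t|\big).
\end{equation}

\subsection{Semigroups}
For $A\subset V_1$, let $S_A$ be the semigroup generated by the elements $\exp(tX)$ with $t\ge0$ and $X\in A$. It is invariant under dilations, and curves with velocity in $A$ have increment in $\Cl S_A$. If $A$ spans $V_1$, then $\Int S_A$ is dense in $S_A$ \cite[Proposition 2.26, Lemma 2.27]{BL}. In particular, it accumulates at $1_\G$.

\begin{lemma}\label{lem:semi}
\emph{(a)} If $A$ spans $V_1$ and $S=S_A$, then $\Cl S\cdot\Int S\cdot\Cl S\subset\Int S$ and $\Int\Cl S=\Int S$.

\emph{(b)} For $a>0$, the set $\{(v,g):g\in\Int S_{D(v,a)}\}$ is open in $V_1\times\G$.
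\end{lemma}

\begin{proof}
(a) Given $g\in\Cl S$ and $h\in\Int S$, pick $g'\in S$ so close to $g$ that $g'^{-1}gh\in\Int S$. Then $gh\in g'\Int S\subset\Int S$. Products in the other order are treated in the same way. If $g\in\Int\Cl S$, write $g=(gh^{-1})h$ with $h\in\Int S$ close to $1_\G$.

(b) Let $g\in\Int S_{D(v,a)}$. Take a basis $A_0\subset D(v,a)$ and $h\in\Int S_{A_0}$ with $gh^{-1}\in S_{D(v,a)}$. Then $gh^{-1}\in S_A$ for a finite set $A$ with $A_0\subset A\subset D(v,a)$, and so $g\in\Int S_A$. Finally, $A\subset D(v',a)$ for $v'$ near $v$.
\end{proof}

\begin{lemma}\label{lem:accum}
For all $a,R>0$ there is an integer $N\ge1$ such that, for all $g_1,\dots,g_N\in\Cl B_2$,
\[
g_1\cdots g_NB_R\subset(g_1B_a)\cdots(g_NB_a).
\]
\end{lemma}

\begin{proof}
We use induction on the step, starting from the trivial group. Let $N'$ work in $\G/\exp V_s$, whose balls are the projections of the balls of $\G$, and let $N=N''+N'$. For $y\in B_R$ there are $b_{N''+1},\dots,b_N\in B_a$ and $z\in\exp V_s$ with
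\[
g_{N''+1}\cdots g_Ny=z\,(g_{N''+1}b_{N''+1})\cdots(g_Nb_N).
\]
We have $d(1_\G,z)\le R+(4+a)N'$. So for $N''$ large, independently of $y$ and of the $g_i$, the central element $\exp(\frac1{N''}\log z)$ is in $B_a$. Take it as $b_1=\dots=b_{N''}$. Then $g_1\cdots g_Ny=(g_1b_1)\cdots(g_Nb_N)$.
\end{proof}

\subsection{Drifts and twists}
The next lemma is an elementary relative of the universal nonsingular controls of \cite{Son}.

\begin{lemma}\label{lem:control}
There is a smooth $1$-periodic map $b:\R\to D(0,1)$ of mean zero with the following property. Let $u\in V_1$ and let $P:V_1\to V_1$ be linear, with $\R u+PV_1=V_1$. Then a curve with velocity $u+Pb(t)$, $t\in[0,1]$, has increment in $\Int S_{u+PD(0,1)}$. The logarithm of the increment is polynomial in $u$.
\end{lemma}

\begin{proof}
Consider the free Carnot group of step $s$ with first layer $\R Y\oplus V_1$, and in it the semigroup $S=S_{Y+D(0,1)}$. A point of $\Int S$ is the increment of a curve with piecewise constant velocity $Y+b_0(t)$, where $|b_0|<1$. Append a curve with velocity $Y-b_0(t)$, dilate so that the total time is $1$, and slightly mollify the periodic extension of the velocity. We obtain $b$ such that $Y+b(t)$ has increment $\exp Z^0\in\Int S$.

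The morphism to $\G$ defined by $Y\mapsto u$ and $X\mapsto PX$, for $X\in V_1$, is surjective, hence open. It maps $S$ onto $S_{u+PD(0,1)}$ and $\exp Z^0$ to the increment in the statement. The image of $Z^0$ is polynomial in $u$.
\end{proof}

From now on we fix $\eta$ and set
\[
S(v):=S_{D(v,\eta/2)},\qquad K:=\{v\in V_1:\eta/2\le|v|\le1\}.
\]
Let $Z(u)$ be the logarithm of the increment in Lemma~\ref{lem:control} for $P=\frac\eta4\mathrm{Id}$. Then $\exp Z(u)\in\Int S(v)$ whenever $|u-v|\le\eta/4$. Since $b$ has mean zero, $Z(u)-u\in[\g,\g]$. We add to $u$ a \emph{drift of scale $\lambda>0$} by setting
\[
Z_\lambda(u):=\lambda^{-1}\delta_\lambda Z(u).
\]
This is a polynomial in $(\lambda,u)$, equal to $u$ at $\lambda=0$. The twist is provided by the next lemma.

\begin{lemma}\label{lem:twist}
There is a smooth map $w:V_1\to D(0,\eta/4)$, periodic with respect to a lattice, such that for all $v\in K$ every solution of $\dot\gamma=v+w(\pi\gamma)$ on $[0,1]$ has increment in $\Int S(v)$.
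\end{lemma}

\begin{proof}
Let $m=\dim V_1$, and let $e_1,\dots,e_{2m}$ be the vectors of an orthonormal basis and their opposites. We use the lattice that they generate. Put $\beta=\eta/(8\sqrt m)$. The compact sets $K_j:=\{v\in K:\langle v,e_j\rangle\ge4\beta\}$ cover $K$. Starting from $w_0=0$, we construct periodic maps $w_j$ with $\sup|w_j|<\beta$ that work for $v\in K_1\cup\dots\cup K_j$.

Let $P$ be the orthogonal projection onto $e_j^\perp$. For $a>0$ and a positive integer $N$, put
\[
w_j(y):=w_{j-1}(y)+aPb(N\langle y,e_j\rangle).
\]
By periodicity, the pairs $(v,\text{increment})$ given by $w_{j-1}$ and $v\in K_1\cup\dots\cup K_{j-1}$ form a compact set. By Lemma~\ref{lem:semi}(b) and \eqref{eq:gronwall}, we can fix $a$ with $\sup|w_{j-1}|+a<\beta$ so small that $w_j$ works for these $v$, whatever $N$ is.

Let now $v\in K_j$ and $\dot\gamma=v+w_j(\pi\gamma)$. The function $\theta=N\langle\pi\gamma,e_j\rangle$ has derivative at least $3\beta N$. For large $N$ there is thus a subarc, of duration $O(1/N)$, along which $\theta$ goes from one integer to the next. On it $v+w_{j-1}(\pi\gamma)=u+O(1/N)$, for a constant $u$ with $|u-v|\le\beta$. Dilated by $N$ and parametrized by $\theta$, the subarc has velocity
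\[
\frac{u+aPb(\theta)}{\langle u,e_j\rangle}+O(1/N).
\]
Without the error term the increment would be in $\Int S(v)$, by Lemma~\ref{lem:control} and because $2\beta\le\eta/2$. The pair $(v,u)$ ranges in a compact set. So by Lemma~\ref{lem:semi}(b), for $N$ large and independent of $v$ and $\gamma$, the subarc has increment in $\Int S(v)$. The parts of $\gamma$ before and after it have increments in $\Cl S(v)$, and Lemma~\ref{lem:semi}(a) completes the inductive step.
\end{proof}

By compactness and Lemma~\ref{lem:semi}(b), there is $c_0=c_0(\G,\eta)>0$ such that
\begin{equation}\label{eq:deep}
\exp(Z(u))B_{2c_0}\subset S(v),\qquad\gamma(0)^{-1}\gamma(1)B_{2c_0}\subset S(v),
\end{equation}
for all $v\in K$, all $u$ with $|u-v|\le\eta/4$, and all $\gamma$ as in Lemma~\ref{lem:twist}.

\subsection{An approximate cone property}
Let $E$ be $(\eta,\eps)$-almost monotone. For $p\in\partial E$ and $r>0$, we choose a direction given by Definition~\ref{def:almost} for the larger ball $B(p,r/\sqrt\eps)$ and call it $v[p,r]$. Directions chosen for nearby balls need not be close, but they can be averaged.

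\begin{lemma}\label{lem:cone}
For every $R\ge1$ the following holds if $\eps$ is small in terms of $\G,\eta,R$. Let $x\in\Cl E$ with $d(x,\partial E)<R$, and let $A$ be the convex hull of
\[
A':=\{v[p,r]:p\in\partial E\cap B(x,R),\ 1\le r\le R\}.
\]
Then $A\subset K$. Moreover, if $g\in B_R$ and $gB_{51}\subset S_{A+D(0,\eta/2)}$, then $B(xg,50)\subset E$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $E_i$ with $\eps_i\to0$ and $x_i=1_\G$. Along a subsequence, $\Cl E_i$ and $\Cl(\G\setminus E_i)$ converge in the sense of Kuratowski to closed sets $F$ and $F'$, and $\Cl A_i'$ converges to a compact set $A'_\infty$. We have $1_\G\in F$, $F'\ne\emptyset$, and $F\cup F'=\G$.

Let $v\in A'_\infty$ be the limit of $v_i\in A_i'$, and let $M_i$ be the corresponding monotone sets. They approximate $E_i$ on balls that exhaust $\G$, with errors at most $R\sqrt{\eps_i}$. So any $y\in F$ and $y'\in F'$ are limits of points $y_i\in M_i$ and $y_i'\notin M_i$. Since $y_i^{-1}y_i'\notin S_{D(v_i,\eta)}$, Lemma~\ref{lem:semi}(b) shows that $y^{-1}y'\notin\Int S_{D(v,\eta)}$. In other words,
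\[
F\cdot\Int S_{D(v,\eta)}\subset\G\setminus F'\subset F .
\]
As $\Int S_{D(v,\eta)}$ is dense in $S_{D(v,\eta)}$, we deduce that $F\cdot S_{D(v,\eta)}\subset F$ and that $F'\cap\Int F=\emptyset$.

The vectors $X\in V_1$ with $F\exp(tX)\subset F$ for all $t\ge0$ form a convex cone, by the Lie product formula. This cone contains $A'_\infty+D(0,\eta)$, and hence contains $A_i+D(0,\eta/2)$ for large $i$. For these $i$ we get $S_{A_i+D(0,\eta/2)}\subset F$.

If $A_i\not\subset K$ for one such $i$, then $A_i+D(0,\eta/2)$ is a neighborhood of $0$. So $F=\G$ and $F'=\emptyset$, which is false. Thus for all large $i$ the second assertion fails: there are $g_i\in B_R$ with $g_iB_{51}\subset F$ and $y_i\in g_iB_{50}\setminus E_i$. Since $B(y_i,1)\subset F$, a limit point of the $y_i$ lies in $F'\cap\Int F$, a contradiction.
\end{proof}

\section{Parametrization of almost monotone sets}\label{sec:flow}

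Let $E$ be $(\eta,\eps)$-almost monotone, and put
\[
\Omega:=\Int E,\qquad\Gamma:=\partial E,\qquad\varrho:=d(\cdot,\Gamma).
\]
We shall construct a vector field on $\Omega$ such that exactly one orbit issues from each point of $\Gamma$. The order of the constants matters. First we choose $\sigma$, $T$, $L$, depending only on $\G$ and $\eta$. Then we choose $\Lambda\ge2$, and finally $\eps$.

\subsection{The vector field at one scale}
Let $r>0$. Convolving the characteristic function of $\{\varrho>3r/2\}$ on the right, we obtain a smooth $\chi_r:\G\to[0,1]$ equal to $0$ on $\{\varrho\le r\}$ and to $1$ on $\{\varrho\ge2r\}$. Next take a maximal $r$-separated set $\{x_i\}\subset\G$, the usual smooth partition of unity $\theta_i$ subordinate to the balls $B(x_i,2r)$, and points $p_i\in\Gamma$ nearest to $x_i$. Set
\[
v_r:=\sum_i\theta_i\,v[p_i,r].
\]
Both $\chi_r$ and $v_r$ are $C(\G)$-Lipschitz for $d_r$. Each $v_r(y)$ is a convex combination of vectors $v[p,r]$ with $d(p,y)\le\varrho(y)+4r$.

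Let $\sigma$ be the reciprocal of a positive integer. For $k\in\Z$ put $r_k:=\Lambda^k$ and define, on all of $\G$,
\begin{align*}
U_k&:=v_{r_{k+1}}+w(\pi(\cdot)/r_k),&
u_k&:=(1-\chi_{20r_k})U_k+\chi_{20r_k}U_{k+1},\\
\lambda_k&:=\sigma\big((1-\chi_{r_k})r_{k-1}+\chi_{r_k}r_k\big),&
\Xi_k&:=Z_{\lambda_k}(u_k).
\end{align*}
The scale of the drift changes in $\{r_k\le\varrho\le2r_k\}$, and that of the twist in $\{20r_k\le\varrho\le40r_k\}$. While one of them is being changed, the other is intact.

Dilating space and time by $1/r_k$ turns $\Xi_k$ into a field $\Xi_0$ built in the same way for $\delta_{1/r_k}E$. So in proofs we may take $k=0$. We have $|u_0|\le5/4$ and $\Xi_0=u_0+O(\sigma)$, and $u_0$ and $\Xi_0$ are Lipschitz for $d_1$. All constants in these bounds depend only on $\G$ and $\eta$.

Comparing with the horizontal curve of velocity $u(t)$, by \eqref{eq:gronwall} and \eqref{eq:metrics}, we get the following for small $\sigma$ and all $r>0$. If $\dot\gamma=Z_{\lambda(t)}(u(t))$ with $\lambda\le\sigma r$ and $|u|\le5/4$, then
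\begin{equation}\label{eq:speed}
d(\gamma(t),\gamma(t'))\le2r\qquad\text{for }|t-t'|\le r.
\end{equation}

\begin{proposition}\label{prop:key}
There are $\sigma$ and a positive integer $T$, depending only on $\G$ and $\eta$, such that the following holds if $\Lambda\ge\max\{1/\sigma,200T\}$ and $\eps$ is small in terms of $\G,\eta,\Lambda$. Let $x\in\Cl E$ with $\varrho(x)\le r_{k+1}$. Then $|u_k(x)|\ge\eta/4$, and the integral curve $\gamma$ of $\Xi_k$ with $\gamma(0)=x$ satisfies
\[
B(\gamma(Tr_k),50r_k)\subset\Omega .
\]
\end{proposition}

\begin{proof}
Take $k=0$. By \eqref{eq:speed}, $\gamma([0,T])\subset B(x,\Lambda)$. Apply Lemma~\ref{lem:cone} with $R=8\Lambda^2$. On $B(x,\Lambda)$ the maps $v_\Lambda$ and $v_{\Lambda^2}$ take values in $A\subset K$. Hence each value of $u_0$ on this ball is within $\eta/4$ of a point of $A$. In particular $|u_0(x)|\ge\eta/4$.

Put $S:=S_{A+D(0,\eta/2)}$ and $g_i:=\gamma(i-1)^{-1}\gamma(i)\in\Cl B_2$. We claim that, if $\sigma$ is small in terms of $\G$ and $\eta$ alone, then
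\begin{equation}\label{eq:unit}
g_iB_{\sigma c_0}\subset S,\qquad i=1,\dots,T.
\end{equation}

Suppose first that $\varrho(\gamma(i-1))\le10$. On $[i-1,i]$ we then have $\varrho(\gamma)\le12$, and so $u_0(\gamma)=U_0(\gamma)$. With $v:=v_\Lambda(\gamma(i-1))\in A$, this gives
\[
\dot\gamma=v+w(\pi\gamma)+O(\sigma+1/\Lambda).
\]
Recall that $1/\Lambda\le\sigma$. By \eqref{eq:gronwall}, for small $\sigma$ the point $g_i$ is at Carnot distance less than $c_0$ from the increment of a curve as in Lemma~\ref{lem:twist}. By \eqref{eq:deep}, $g_iB_{c_0}\subset S(v)\subset S$.

Suppose next that $\varrho(\gamma(i-1))>10$. On $[i-1,i]$ we then have $\varrho(\gamma)\ge8$, and so $\lambda_0(\gamma)=\sigma$. Cut $[i-1,i]$ into intervals of length $\sigma$. On each of them $u_0(\gamma)=u+O(\sigma)$, for a constant $u$ within $\eta/4$ of some $v\in A$. After dilating space and time by $1/\sigma$, the corresponding arc has velocity $Z(u)+O(\sigma)$ for a unit time. For small $\sigma$ its increment is within $c_0$ of $\exp Z(u)$. By \eqref{eq:deep}, the increment $h$ of the undilated arc satisfies $hB_{\sigma c_0}\subset S$. Multiplying these increments, we get \eqref{eq:unit}.

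Now fix $\sigma$, and let $T$ be given by Lemma~\ref{lem:accum} for the radii $\sigma c_0$ and $51$. By \eqref{eq:unit}, $x^{-1}\gamma(T)B_{51}\subset S$. Lemma~\ref{lem:cone} concludes the proof.
\end{proof}

Put $t_k:=2Tr_k$. By \eqref{eq:gronwall} there is $L\ge1$, \emph{independent of $\Lambda$}, such that
\begin{equation}\label{eq:L}
\text{for $|t|\le t_k$, the time-$t$ flow of $\Xi_k$ is $L$-Lipschitz for $d_{r_k}$.}
\end{equation}
We fix $\Lambda\ge\max\{1/\sigma,200T\}$ with $L\le\Lambda^{1-\alpha}$, so that
\begin{equation}\label{eq:Lambda}
L\Lambda^{-1}\le\Lambda^{-\alpha},\qquad L\Lambda^s\le\Lambda^{s/\alpha}.
\end{equation}
Then we fix $\eps$ as in Proposition~\ref{prop:key}. In the rest of the section, $c$ and $C$ are positive constants depending only on $\G,\eta,\alpha$.

\subsection{Gluing the scales}
The open sets
\[
O_k:=\{x\in\Omega:40r_{k-1}<\varrho(x)<r_{k+1}\}
\]
cover $\Omega$, and only consecutive ones intersect. On $O_k\cap O_{k+1}$ both $\Xi_k$ and $\Xi_{k+1}$ equal $Z_{\sigma r_k}(U_{k+1})$. Hence there is a smooth field $\Xi$ on $\Omega$ with $\Xi=\Xi_k$ on $O_k$. Let $\varphi_t$ be its flow.

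On $\{\varrho<r_{k+1}\}$ the drift of $\Xi$ has scale at most $\sigma r_k$. Since $2t_k<r_{k+1}/2$, estimate \eqref{eq:speed} and a continuity argument show that every integral curve $\gamma$ of $\Xi$ satisfies
\begin{equation}\label{eq:disp}
\varrho(\gamma(t))\le r_{k+1}/2,\quad|t-t'|\le t_k\quad\Longrightarrow\quad d(\gamma(t),\gamma(t'))\le2t_k .
\end{equation}

\begin{lemma}\label{lem:escape}
For $x\in\Omega$, the orbit $\varphi_t(x)$ exists for all $t\ge0$, and $\varrho(\varphi_t(x))\ge50r_k$ whenever $t\ge t_k$.
\end{lemma}

\begin{proof}
We first observe:
\begin{itemize}
\item[$(*)$] if an integral curve $\gamma$ of $\Xi$ has $\varrho(\gamma)>40r_{k-1}$ on $[t-Tr_k,t]$, then $\varrho(\gamma(t))\ge50r_k$.
\end{itemize}
Indeed, otherwise \eqref{eq:disp} shows that this arc lies in $O_k$. It is then an integral curve of $\Xi_k$ that contradicts Proposition~\ref{prop:key}.

Consider the maximal forward orbit of $x$, and let first $r_{k+1}\le\varrho(x)$. We claim that $\varrho\ge50r_k$ on the whole orbit. If not, $\varrho$ attains some value in $(49r_k,50r_k)$, and we let $t$ be the first time at which this value is attained. By \eqref{eq:disp} we have $t>t_k$, and $(*)$ gives a contradiction. The orbit therefore stays away from $\Gamma$. By \eqref{eq:disp} with a large index, it is bounded on bounded time intervals. So it exists for all $t\ge0$.

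The larger values of $k$ follow from $(*)$ by induction, because $t_{k-1}+Tr_k\le t_k$.
\end{proof}

A \emph{ray} from $p\in\Gamma$ is a continuous curve $\gamma:[0,\infty)\to\G$ with $\gamma(0)=p$ that is an integral curve of $\Xi$ in $\Omega$ for $t>0$. Apply \eqref{eq:disp} and Lemma~\ref{lem:escape} from initial times tending to $0$. For $t\in[t_{k-1},t_k]$ we obtain
\begin{equation}\label{eq:ray}
d(p,\gamma(t))\le2t_k,\qquad\varrho(\gamma(t))\ge50r_{k-1},\qquad B(\gamma(t),10r_{k-1})\subset O_k .
\end{equation}
In particular,
\begin{equation}\label{eq:john}
ct\le\varrho(\gamma(t))\le d(p,\gamma(t))\le Ct\qquad\text{for all }t\ge0.
\end{equation}

\begin{lemma}\label{lem:rays}
Every point of $\Omega$ lies on a ray, and there is a ray from every point of $\Gamma$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:escape}, the backward orbit of $x\in\Omega$ exists only for a finite time. It is bounded by \eqref{eq:disp} and leaves every compact subset of $\Omega$, so $\varrho\to0$ along it. Now \eqref{eq:disp} with $k\to-\infty$ shows that it converges to a point of $\Gamma$.

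Let $p\in\Gamma$. Proposition~\ref{prop:key} with $k\to-\infty$ gives points $x_i\in\Omega$ converging to $p$. For $t$ in a compact subset of $(0,\infty)$, the points $\varphi_t(x_i)$ remain in a compact subset of $\Omega$. So a subsequence of these orbits converges to an integral curve $\gamma:(0,\infty)\to\Omega$. By \eqref{eq:disp}, $d(p,\gamma(t))\le2t_k$ for $t\le t_k$, so $\gamma$ extends to a ray from $p$.
\end{proof}

Each $x\in\Omega$ determines the ray $\gamma$ through it and the time $t$ with $x=\gamma(t)$. We put $\foot(x):=\gamma(0)$ and $\tau(x):=t$. For $x\in\Gamma$ we put $\foot(x):=x$ and $\tau(x):=0$.

\subsection{H\"older estimates}

\begin{proposition}\label{prop:holder}
There is exactly one ray $\gamma_p$ from each $p\in\Gamma$, and for $t>0$
\begin{equation}\label{eq:forward}
d_t(\gamma_p(t),\gamma_q(t))\le C\big(d(p,q)/t\big)^\alpha\qquad\text{if }d(p,q)\le t .
\end{equation}
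Conversely, if $x=\gamma_p(t)$ with $t>0$ and $d_t(x,y)\le c$, then $y\in\Omega$ and
\begin{equation}\label{eq:backward}
d(p,\foot(y))+|t-\tau(y)|\le Ct\,d_t(x,y)^{\alpha/s}.
\end{equation}
\end{proposition}

\begin{proof}
Let $t\in(t_{k-1},t_k]$, so that $d_t$ and $d_{r_k}$ are comparable. Let $\gamma$ and $\tilde\gamma$ be rays from $p$ and $q$. By \eqref{eq:ray}, both are integral curves of $\Xi_k$ on $[t_{k-1},t_k]$. From \eqref{eq:L}, \eqref{eq:metrics} and \eqref{eq:Lambda} we get
\[
d_{r_k}(\gamma(t),\tilde\gamma(t))\le\Lambda^{-\alpha}\,d_{r_{k-1}}(\gamma(t_{k-1}),\tilde\gamma(t_{k-1})).
\]
If $j<k$ and $d(p,q)\le r_j$, then $d_{r_j}(\gamma(t_j),\tilde\gamma(t_j))\le8T+1$ by \eqref{eq:ray}. Iterating,
\[
d_{r_k}(\gamma(t),\tilde\gamma(t))\le(8T+1)(r_j/r_k)^\alpha .
\]
When $p=q$, we let $j\to-\infty$ and obtain uniqueness. When $0<d(p,q)\le r_{k-1}$, the least admissible $j$ gives \eqref{eq:forward}. When $r_{k-1}<d(p,q)\le t$, estimate \eqref{eq:forward} follows from \eqref{eq:john}.

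For the converse, assume that $a:=d_{r_k}(x,y)>0$. By \eqref{eq:metrics} there is $\kappa>0$ such that, for every $i$, the inequality $d_{r_i}\le\kappa$ implies $d<10r_{i-1}$. Let $j$ be the least integer with $\Lambda^{(k-j)s/\alpha}a\le\kappa$. Then $j<k$ if $c$ is small, and $r_j\le Cr_ka^{\alpha/s}$ by minimality.

Define $\zeta:[t_j,t]\to\G$ by $\zeta(t)=y$ and $\dot\zeta=\Xi_i(\zeta)$ on $[t_{i-1},t_i]\cap[t_j,t]$. On this interval, for $j<i\le k$, estimates \eqref{eq:L}, \eqref{eq:metrics} and \eqref{eq:Lambda} give
\[
d_{r_i}(\gamma_p,\zeta)\le L(L\Lambda^s)^{k-i}a\le\kappa .
\]
By \eqref{eq:ray}, $\zeta$ lies in $O_i$ on that interval. Hence $\zeta$ is an integral curve of $\Xi$ in $\Omega$. The point $y':=\zeta(t_j)$ is within $Cr_j$ of $p$. By \eqref{eq:john}, $\tau(y')\le Cr_j$ and $d(p,\foot(y'))\le Cr_j$. Since $\foot(y)=\foot(y')$ and $\tau(y)=\tau(y')+t-t_j$, estimate \eqref{eq:backward} follows.
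\end{proof}

\begin{corollary}\label{cor:collar}
The map $(p,t)\mapsto\gamma_p(t)$ is a homeomorphism from $\Gamma\times[0,\infty)$ onto $\Omega\cup\Gamma$, with inverse $(\foot,\tau)$. On each bounded set we have, for some constant $C'$,
\begin{align*}
d_1(\gamma_p(t),\gamma_q(t'))&\le C'\big(d(p,q)^\alpha+|t-t'|\big),\\
d(\foot(x),\foot(y))+|\tau(x)-\tau(y)|&\le C'd_1(x,y)^{\alpha/s}.
\end{align*}
\end{corollary}

\begin{proof}
The map is bijective by Lemma~\ref{lem:rays} and Proposition~\ref{prop:holder}. For bounded $t$, \eqref{eq:metrics} gives $d_1\le C'td_t$ and $d_t\le C't^{-s}d_1$.

The field $\Xi$ is bounded on bounded sets, so in the first estimate we may take $t'=t$. We then use \eqref{eq:john} if $t\le d(p,q)$, and \eqref{eq:forward} otherwise.

In the second estimate we may assume that $t:=\tau(x)\ge\tau(y)$. If $t>0$ and $d_t(x,y)\le c$, then \eqref{eq:backward} gives the bound $C't^{1-\alpha}d_1(x,y)^{\alpha/s}$. Otherwise $t\le C'd_1(x,y)^{1/s}$, and the left-hand side is at most $d(x,y)+Ct\le C'd_1(x,y)^{1/s}$.
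\end{proof}

\subsection{The boundary as a manifold}

\begin{proposition}\label{prop:charts}
The space $\Gamma$ has a structure of smooth $(n-1)$-manifold whose charts are locally $\alpha$-Hölder with respect to $d$ and have locally $\alpha/s$-H\"older inverses. For $p\in\Gamma$ and $k\in\Z$, there is an open set $\Sigma\subset\Gamma$ diffeomorphic to $\R^{n-1}$ with
\[
\Gamma\cap B(p,cr_k)\subset\Sigma\subset B(p,Cr_k).
\]
\end{proposition}

\begin{proof}
Call \emph{section} a smooth hypersurface $\Delta\subset\Omega$ that is transverse to $\Xi$ and meets each orbit at most once. By uniqueness of rays, $\foot|_\Delta$ is injective. It is locally $\alpha/s$-H\"older by Corollary~\ref{cor:collar}.

Near $y\in\Delta$ there is a smooth projection $\Pi$ onto $\Delta$ along the orbits. For $q\in\Gamma$ near $\foot(y)$, the point $\Pi(\gamma_q(\tau(y)))$ of $\Delta$ is mapped by $\foot$ to $q$. So $\foot(\Delta)$ is open in $\Gamma$, and $(\foot|_\Delta)^{-1}$ is locally $\alpha$-H\"older. The transition map between two sections is locally of the form $\Pi\circ\varphi_t$, hence smooth. It remains to find a section $\Delta$, diffeomorphic to $\R^{n-1}$, for which $\Sigma=\foot(\Delta)$ satisfies the stated inclusions.

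Take $k=0$, $x:=\gamma_p(t_0)$ and $u:=u_0(x)$. By Proposition~\ref{prop:key}, $|u|\ge\eta/4$. Put $\ell(y):=\langle\pi(x^{-1}y),u\rangle$. By \eqref{eq:ray} and the Lipschitz bound for $u_0$, there is a ball $B$ centered at $x$, of radius depending only on $\G,\eta,\alpha$, on which $\Xi=\Xi_0$ and
\[
\Xi\ell=\langle u_0,u\rangle\ge\eta^2/32 .
\]
Let $\Delta:=\{x\exp X:X\in\g,\ X\perp u,\ |X|<\kappa\}\subset\{\ell=0\}$. By \eqref{eq:backward}, the oscillation of $\tau$ on $\Delta$ is at most $C\kappa^{\alpha/s}$. So for a small $\kappa=\kappa(\G,\eta,\alpha)$, every arc of an orbit with both ends in $\Delta$ stays in $B$. As $\ell$ is strictly increasing on such an arc, the arc is a point. Thus $\Delta$ is a section.

The lower bound on $\Xi\ell$ also shows that every orbit passing within a small uniform distance of $x$ meets $\Delta$. By \eqref{eq:forward}, this applies to $\gamma_q$ for all $q\in\Gamma\cap B(p,c)$. The other inclusion follows from \eqref{eq:backward}.
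\end{proof}

\subsection{Proof of Theorem~\ref{thm:reif}}
We use the Brown--Stallings theorem \cite{Mil}: a paracompact smooth manifold in which every compact set lies in an open set diffeomorphic to $\R^N$ is itself diffeomorphic to $\R^N$.

\begin{proof}[Proof of Theorem~\ref{thm:reif}]
By Proposition~\ref{prop:charts} with $k\to+\infty$, there is a diffeomorphism $h:\R^{n-1}\to\Gamma$. Let $\gamma^-_p$ be the rays constructed for $\G\setminus E$, and define
\[
\Phi(z,t):=\begin{cases}\gamma_{h(z)}(t)&\text{if }t\ge0,\\ \gamma^-_{h(z)}(-t)&\text{if }t\le0.\end{cases}
\]
By Corollary~\ref{cor:collar}, applied on both sides, $\Phi$ is a homeomorphism with the required images. Assertion (2) follows from Proposition~\ref{prop:charts} and compactness, and (3) is \eqref{eq:john}.

By (2) and Corollary~\ref{cor:collar}, the maps $\Phi$ and $\Phi^{-1}$ are $\alpha^2/s$-H\"older on bounded subsets of either closed side. Two points on opposite sides are joined by a minimizing geodesic, which we split where it meets the interface. Running the construction with $\sqrt\alpha$ in place of $\alpha$ gives (1), and (2) remains valid.

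The second part of (4) is in Proposition~\ref{prop:charts}, and the first NTA condition follows from (3). For the second, let $x,y\in\Omega$ and $r:=d(x,y)$. If $r<\varrho(x)/2$, one ball is enough. Otherwise $\tau(x)$, $\tau(y)$ and $d(\foot(x),\foot(y))$ are at most $Cr$, by \eqref{eq:john}. Let $t_*$ be a large fixed multiple of $r$. By \eqref{eq:forward}, \eqref{eq:metrics} and \eqref{eq:john}, the point $z=\gamma_{\foot(x)}(t_*)$ satisfies $\gamma_{\foot(y)}(t_*)\in B(z,\varrho(z)/2)$.

The field $\Xi_k$ has speed at most $C/r_k$ for $d_{r_k}$. Hence every ray satisfies $\gamma(t')\in B(\gamma(t),\varrho(\gamma(t))/2)$ for $t\le t'\le(1+c)t$. Since $\tau\ge c\varrho$, following the rays from $x$ and $y$ up to time $t_*$ yields a chain of the required length. The complement is treated in the same way.
\end{proof}

\begin{corollary}\label{cor:cone}
Let $E\ne\emptyset,\G$ satisfy $E\cdot\mathcal C\subset E$ for a nonempty open dilation-invariant set $\mathcal C$. Then the conclusions of Theorem~\ref{thm:reif} hold for every $\alpha\in(0,1)$. In particular, $\Int E$ is homeomorphic to an open ball.
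\end{corollary}

\begin{proof}
Let $M:=\Cl E$. As $\mathcal C$ is open, $M\cdot\mathcal C=E\cdot\mathcal C\subset E$. As $\mathcal C$ accumulates at $1_\G$, it follows that $\Int M\subset E\subset M$. For $g\in\mathcal C$ and $t>0$ we have $(\delta_{t/N}g)^N\to\exp(t\pi(g))$, so $M\exp(t\pi(g))\subset M$. The open cone $\pi(\mathcal C)$ contains some $D(v,\eta)$ with $|v|=1$. Thus $M$ serves in Definition~\ref{def:almost} for every ball and every $\eps$.
\end{proof}

\section{Consequences for sets of finite perimeter}\label{sec:per}

We first derive density estimates from \eqref{eq:cap} by De Giorgi's argument, as in \cite{FSSC}. They upgrade $L^1$ convergence to the approximation in Definition~\ref{def:almost}. We use the following facts from \cite{GN}: the Sobolev inequality $\|f\|_{Q/(Q-1)}\le C|Df|(\G)$ for compactly supported $BV$ functions, the relative isoperimetric inequality
\[
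\min\{\vol(B\cap E),\vol(B\setminus E)\}^{(Q-1)/Q}\le C\mu(B)
\]
in balls $B$, and the compactness of the embedding $BV_{\rm loc}\subset L^1_{\rm loc}$.

\begin{proof}[Proof of Theorem~\ref{thm:per}]
Assume that $\eps'\le\eta/4$. For $p\in\spt\mu$, the function $\omega(r):=\vol(E\cap B(p,r))$ is positive and locally Lipschitz, with $\omega'(r)\le Cr^{Q-1}$. Let $\psi_h$ equal $1$ on $B(p,r)$, vanish outside $B(p,r+h)$, and be affine in $d(p,\cdot)$ in between. Test $v\uno_E$ against $\psi_h$, with $v$ given by \eqref{eq:cap} for $B(p,r)$, and let $h\to0$. For almost every $r$ we get
\[
\frac\eta2\,\mu(B(p,r))\le\int_{B(p,r)}\langle\nu,v\rangle\,d\mu\le\omega'(r).
\]
This proves the upper bound for $\mu$. The Sobolev inequality for $\psi_h\uno_E$ gives in the limit
\[
\omega(r)^{(Q-1)/Q}\le C\big(\mu(B(p,r))+\omega'(r)\big)\le C\omega'(r).
\]
Integrating, and arguing in the same way for the complement, we find
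\begin{equation}\label{eq:density}
\vol(B(p,r)\cap E)\ge cr^Q,\qquad\vol(B(p,r)\setminus E)\ge cr^Q .
\end{equation}
The relative isoperimetric inequality now gives the lower bound for $\mu$.

Outside $\spt\mu$, the function $\uno_E$ is locally constant almost everywhere. Together with \eqref{eq:density}, this shows that $\Omega$ is open and $\partial\Omega=\spt\mu$. With a smaller $c$, the first inequality in \eqref{eq:density} extends to all $p\in\Omega$ and the second to all $p\notin\Omega$. To see this, distinguish whether or not $B(p,r/2)$ meets $\partial\Omega$.

Suppose now that no $\eps'$ ensures almost monotonicity. After translating and dilating, we have sets $\Omega_i$ satisfying \eqref{eq:cap} with $\eps_i'\to0$, with $1_\G\in\partial\Omega_i$, for which Definition~\ref{def:almost} fails in $B_1$. Let $v_i$ be the direction given by \eqref{eq:cap} for $B_{R_i}$, where $R_i:=(\eps'_i)^{-1/Q}$. Then
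\[
\mu_i\big(B_{R_i}\cap\{\langle\nu_i,v_i\rangle<\eta\}\big)\le C\eps_i'R_i^{Q-1}\to0 .
\]
Along a subsequence, $v_i\to v$ and $\uno_{\Omega_i}\to\uno_M$ in $L^1_{\rm loc}$. If $X\in D(v,\eta)$ and $i$ is large, then $\langle\nu_i,X\rangle\ge0$ wherever $\langle\nu_i,v_i\rangle\ge\eta$. Hence $X\uno_M\ge0$ as a distribution. By \cite[Proposition 2.30]{BL}, we can change $M$ on a null set so that it is $\eta$-monotone in the direction $v$.

If some $x\in B_1\cap\Omega_i$ has $d(x,M)>\eps$, then $\vol(B_2\cap\Omega_i\setminus M)\ge c\eps^Q$, which is impossible for large $i$. The same applies to the complements. So for large $i$ the set $M$ is as in Definition~\ref{def:almost}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let the BMO norm be at most $\eps<1$, and let $B$ be centered on $\spt\mu$. Since $|\nu|=1$, we have $1-|\nu_B|\le\eps$. So the unit vector $v:=\nu_B/|\nu_B|$ satisfies $\int_B|\nu-v|\,d\mu\le2\eps\mu(B)$. The condition $\langle\nu,v\rangle<1/2$ means that $|\nu-v|>1$. Hence \eqref{eq:cap} holds with $\eta=1/2$ and $\eps'=2\eps$. For small $\eps$ we apply Theorem~\ref{thm:per} and then Theorem~\ref{thm:reif}, identifying $\R^n$ with $\G$ through exponential coordinates.
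\end{proof}

\section{Wedges of semigroups: the threshold at step 5}\label{sec:wedge}

In this section we prove Theorem~\ref{thm:wedge}. Write $W=\partial W+[0,\infty)X$, where $\partial W$ is a hyperplane in $V_1$, and put $S=S_W$. By \cite[Lemma 4.5]{BL}, the wedge $\mathfrak w$ is a closed convex cone that contains $W$ and is invariant under $e^{\ad Y}$ for $Y\in\partial W$. Its analogue in free Lie algebras has been described by Agrachev \cite{Agr}; we shall not need that description.

\subsection{Step at most 4}
We use Goh's condition in the following form, which is the left-invariant case of \cite[Theorem 20.3 and Proposition 20.13]{AS}. Let $\mathfrak d\subset\g$ be a subspace and $Z\in\mathfrak d$. Consider the map $L^\infty([0,1],\mathfrak d)\to\G$ that sends a velocity to its increment. If the image of some neighborhood of the constant $Z$ is not a neighborhood of $\exp Z$, then a nonzero covector in $\g^*$ annihilates $e^{t\ad Z}(\mathfrak d+[\mathfrak d,\mathfrak d])$ for all $t\in[0,1]$.

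\begin{proof}[Proof of Theorem~\ref{thm:wedge} in step at most $4$]
Let $\mathfrak d$ be the span of $\mathfrak w$ and $\mathfrak d':=\mathfrak d+[\mathfrak d,\mathfrak d]$. Both are invariant under $\ad Y$ for $Y\in\partial W$. Hence $\mathfrak d$ contains $V_1$ and $V_2=[\partial W,V_1]$. Consequently $\mathfrak d'$ contains also $V_3$ and $[\partial W,V_3]$.

Let $Z$ be in the relative interior of $\mathfrak w$. The $X$-component is nonnegative on $\mathfrak w$ and not identically zero, so it is positive at $Z$. As the step is at most $4$, we get $V_4=[Z,V_3]+[\partial W,V_3]$. Therefore $\mathfrak d'+[Z,\mathfrak d']=\g$, and no covector as in Goh's condition exists.

Velocities close to $Z$ in $L^\infty([0,1],\mathfrak d)$ take values in $\mathfrak w$. Approximating them by step functions, we see that their increments are in $\Cl S$. Hence $\exp Z\in\Int\Cl S$, which equals $\Int S$ by Lemma~\ref{lem:semi}(a).
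\end{proof}

\subsection{Step at least 5}
For each $Z\in\mathfrak w$ with positive $X$-component, we construct a polynomial that is nonnegative on $S$ and vanishes at $\exp Z$. It is adapted from the functional $\int y^2\,dt$, a classical obstruction to local controllability; see \cite{BM}.

\begin{proof}[Proof of Theorem~\ref{thm:wedge} in step at least $5$]
There is a surjective Carnot morphism from $\G$ to the free group $\mathbb F_{2,5}$ of rank $2$ and step $5$ that maps $W$ onto a half-plane. It maps the wedge into the wedge and, being open, the interior of the semigroup into the interior of the semigroup. So we may assume that $\G=\mathbb F_{2,5}$ and $\partial W=\R Y$.

On $\R^7$, with coordinates $(t,x,y,z_0,z_1,z_2,z_3)$ of weights $(1,1,2,3,4,5,5)$, consider
\[
\hat Y=\partial_x,\qquad
\hat X=\partial_t+x\,\partial_y+x^2\partial_{z_0}+ty\,\partial_{z_1}+t^2y\,\partial_{z_2}+y^2\partial_{z_3}.
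\]
These fields are homogeneous of degree $-1$. So they generate a Lie algebra of complete fields, nilpotent of step at most $5$. They define a morphism $Z\mapsto\hat Z$ and a right action of $\G$ on $\R^7$. We view polynomials on $\R^7$ as polynomials on $\G$ through the map $g\mapsto0\cdot g$.

Suppose that $Z\in\mathfrak w$ and $\exp Z\in\Int S$. Write $Z=\beta X+\beta'Y+\beta''[Y,X]$ modulo $V_3\oplus V_4\oplus V_5$. The $X$-component is nonnegative on $S$, hence positive on $\Int S$, and so $\beta>0$. By homogeneity,
\[
\hat Zt=\beta,\qquad\hat Zx=\beta',\qquad\hat Zy=\beta x+\beta''.
\]
Thus along the curve $P_h:=0\cdot\exp(hZ)$ we have $y=q(t)$, for some polynomial $q(t)=q_1t+q_2t^2$. Define
\[
f:=z_3-2q_1z_1-2q_2z_2+\int_0^tq(\theta)^2\,d\theta .
\]
Then $\hat Yf=0$ and $\hat Xf=(y-q(t))^2$. So $f(P\cdot g)\ge f(P)$ for all $P\in\R^7$ and $g\in S$, and in particular $f\ge0$ on $S$.

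We claim that $f(\exp Z)=0$. Fix $P=P_h$, and let $g\in S$ with $t(g)<1$. Along the piecewise integral curve from $P$ to $P\cdot g$, the coordinate $t$ is nondecreasing, $dy=x\,dt$, and $\int(x-x(P))^2\,dt=z_0(g)$. Since $y(P)=q(t(P))$, the Cauchy--Schwarz inequality gives along this curve
\[
|y-q(t)|\le C_P\,t(g)+\big(t(g)z_0(g)\big)^{1/2}.
\]
Integrating $df=(y-q(t))^2dt$, we obtain
\[
0\le f(P\cdot g)-f(P)\le C_P\,t(g)^2\big(t(g)+z_0(g)\big).
\]
By continuity this also holds for $g\in\Cl S$ with $t(g)<1$. Take $g=\exp(aZ)$ with $a\downarrow0$. Both $t(g)$ and $z_0(g)$ are $O(a)$, so $f(P_{h+a})-f(P_h)=O(a^3)$. Hence $f(P_h)$ is constant in $h$, and the claim follows.

The set $\Int S\cap\exp(Z)(\Int S)^{-1}$ is open and nonempty, and on it $0\le f\le f(\exp Z)=0$. Being a polynomial, $f$ vanishes on $\G$. This is a contradiction, because for $a\ne q_1$
\[
f(\exp(aY)\exp X)=\int_0^1(a\theta-q(\theta))^2\,d\theta>0 .\qedhere
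\]
\end{proof}

\begin{thebibliography}{DLMV22}

\bibitem[Agr23]{Agr} A. Agrachev, \emph{``Good Lie brackets'' for control affine systems}, arXiv:2305.12879.

\bibitem[AKL09]{AKL} L. Ambrosio, B. Kleiner, and E. Le Donne, \emph{Rectifiability of sets of finite perimeter in Carnot groups: existence of a tangent hyperplane}, J. Geom. Anal. \textbf{19} (2009), 509--540.

\bibitem[AS04]{AS} A. Agrachev and Yu. Sachkov, \emph{Control theory from the geometric viewpoint}, Springer, 2004.

\bibitem[BE17]{BE} S. Bortz and M. Engelstein, \emph{Reifenberg flatness and oscillation of the unit normal vector}, arXiv:1708.05331.

\bibitem[BL13]{BL13} C. Bellettini and E. Le Donne, \emph{Regularity of sets with constant horizontal normal in the Engel group}, Comm. Anal. Geom. \textbf{21} (2013), 469--507.

\bibitem[BL19]{BL} C. Bellettini and E. Le Donne, \emph{Sets with constant normal in Carnot groups: properties and examples}, arXiv:1910.12117; Comment. Math. Helv. \textbf{96} (2021). Numbers refer to the arXiv version.

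\bibitem[BM22]{BM} K. Beauchard and F. Marbach, \emph{A unified approach of obstructions to small-time local controllability for scalar-input systems}, arXiv:2205.14114.

\bibitem[DDT08]{DDT} G. David, T. De Pauw, and T. Toro, \emph{A generalization of Reifenberg's theorem in $\R^3$}, Geom. Funct. Anal. \textbf{18} (2008), 1168--1235.

\bibitem[DLMV19]{DLMV} S. Don, E. Le Donne, T. Moisala, and D. Vittone, \emph{A rectifiability result for finite-perimeter sets in Carnot groups}, arXiv:1912.00493.

\bibitem[FSSC03]{FSSC} B. Franchi, R. Serapioni, and F. Serra Cassano, \emph{On the structure of finite perimeter sets in step 2 Carnot groups}, J. Geom. Anal. \textbf{13} (2003), 421--466.

\bibitem[GN96]{GN} N. Garofalo and D.-M. Nhieu, \emph{Isoperimetric and Sobolev inequalities for Carnot--Carath\'eodory spaces and the existence of minimal surfaces}, Comm. Pure Appl. Math. \textbf{49} (1996), 1081--1144.

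\bibitem[KT99]{KT} C. Kenig and T. Toro, \emph{Free boundary regularity for harmonic measures and Poisson kernels}, Ann. of Math. \textbf{150} (1999), 369--454.

\bibitem[LZ26]{LZ} X. Liang and S. Zhang, \emph{A generalization of Reifenberg's theorem in $\R^N$ for flat cones}, arXiv:2604.11418.

\bibitem[Mil64]{Mil} J. Milnor, \emph{Differential topology}, Lectures on Modern Mathematics, Vol. II, Wiley, 1964, 165--183.

\bibitem[MM05]{MM} R. Monti and D. Morbidelli, \emph{Regular domains in homogeneous groups}, Trans. Amer. Math. Soc. \textbf{357} (2005), 2975--3011.

\bibitem[Rei60]{Rei} E. R. Reifenberg, \emph{Solution of the Plateau problem for $m$-dimensional surfaces of varying topological type}, Acta Math. \textbf{104} (1960), 1--92.

\bibitem[Sem91]{Sem} S. Semmes, \emph{Chord-arc surfaces with small constant, I and II}, Adv. Math. \textbf{85} (1991), 198--223, and \textbf{88} (1991), 170--199.

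\bibitem[Son92]{Son} E. Sontag, \emph{Universal nonsingular controls}, Systems Control Lett. \textbf{19} (1992), 221--224.

\bibitem[Ver26]{Ver} S. Verzellesi, \emph{Blow-ups and rectifiability of sets of finite perimeter in Carnot groups}, arXiv:2612.39469.

\end{thebibliography}

\end{document}
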